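\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp loss of H\"older regularity for the generalized\\ Surface Quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized Surface Quasi-geostrophic equation with a velocity that is $\gamma\in(0,1)$ derivatives more singular than the scalar, and show that the optimal loss of H\"older regularity is $\gamma$ derivatives. For $s\geq1+\gamma$ and every $\sigma>s-\gamma$ we prove norm inflation from $C^s$ to $C^\sigma$, and non-existence in $C^\sigma$ for generic compactly supported data. Conversely, every solution with Lipschitz velocity and data in the H\"older--Zygmund space $C^s_*$ remains in $C_*^{s-\gamma}$. Such a solution exists locally for all data in $C^s_*$ if and only if $s>1+2\gamma$. We also construct unique solutions that show the full loss at every positive time.
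\end{abstract}

\section{Introduction}

The generalized Surface Quasi-geostrophic equation ($\gamma$-SQG) on $\R^2$ is
\begin{equation}\label{gSQG}
\partial_t w+v(w)\cdot\nabla w=0,\qquad v(w)=\nabla^\perp\Lambda^{-1+\gamma}w,\qquad w(\cdot,0)=w_0,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Lambda=(-\Delta)^{1/2}$. Our results concern $\gamma\in(0,1)$. By a \emph{solution} on $[0,T]$ we mean a bounded Lipschitz function on $\R^2\times[0,T]$ that satisfies (\ref{gSQG}) almost everywhere. No decay is needed to define $v(w)$, see (\ref{kernel}). A solution is \emph{strong} if $\nabla v(w)\in L^1(0,T;L^\infty)$, and \emph{smooth} if it belongs to $C_c^\infty(\R^2\times[0,T])$.

We write $C^s=C^{k,\beta}$ when $s=k+\beta$, with $k$ an integer and $\beta\in(0,1]$. The Zygmund space $C^s_*=B^s_{\infty,\infty}$ contains $C^s$, and equals it when $s$ is not an integer.

Local well-posedness in Sobolev spaces goes back to Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW}, and holds in $H^s$ for $s>2+\gamma$. Below this exponent there are ill-posedness results: see \cite{CLM} for $\gamma$-SQG, and \cite{CM1,CMO} and the recent gap loss theorem \cite{CMX} for SQG ($\gamma=0$). For $-1<\gamma\leq0$ the equation is also locally well-posed in $C^s_*$, $s>1$ \cite{Wu,ACEK,Ra}. Lower H\"older exponents are studied, for $\gamma<0$, in \cite{CJK}.

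C\'ordoba and Mart\'inez-Zoroa \cite{CM2} discovered that H\"older well-posedness fails for $\gamma\in(0,1)$. For $s>1+\gamma$ they proved norm inflation in $C^s$, and constructed data in $C^s\cap L^2$ whose solution is outside $C^s$ at all positive times. Their theorems do not give a gap in the exponent. In the other direction, the Sobolev theory shows that compactly supported $C^s$ data with $s>2+\gamma$ lose at most one derivative, up to an arbitrarily small amount. To our knowledge these were the best bounds available. For the related patch problem with $\gamma<0$, Kiselev and Luo \cite{KL} obtain a small loss, without determining its optimal size.

\subsection{Main results}

The first theorem shows that $\gamma$ derivatives can be lost near any nonzero smooth solution. Taking for $\bar w$ a small radial function, which is stationary, gives norm inflation from small data.

\begin{theorem}[Strong ill-posedness]\label{T1}
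Let $s\geq1+\gamma$, $\sigma>s-\gamma$ and $T,\epsilon>0$, and let $\bar w\not\equiv0$ be a smooth solution on $[0,T]$. There is a smooth solution $w$ on $[0,T]$ with $\supp w(0)\subset\supp\bar w(0)$ and
$$\|w(0)-\bar w(0)\|_{C^s}+\int_0^T\|\nabla v(w-\bar w)\|_{L^\infty}dt\leq\epsilon,\qquad \|w(T)\|_{C^\sigma}\geq\frac1\epsilon .$$
\end{theorem}

The next theorem shows that the exponent $s-\gamma$ in this statement is optimal for every $s\geq1+\gamma$.

\begin{theorem}[Existence with optimal loss]\label{T2}
Let $s>1$.
\begin{itemize}
\item[(a)] Strong solutions are uniquely determined by their data, and satisfy
$$\|w(t)\|_{C_*^{s-\gamma}}\leq C\|w_0\|_{C_*^s}\exp\Big(C\int_0^t\big(\|w\|_{L^\infty}+\|\nabla v(w)\|_{L^\infty}\big)dt'\Big),\qquad C=C(s,\gamma).$$
\item[(b)] If $s>1+2\gamma$, every $w_0\in C^s_*$ has a strong solution on $[0,c/\|w_0\|_{C^s_*}]$, with $c=c(s,\gamma)>0$.
\item[(c)] If $s\leq1+2\gamma$, some $w_0\in C^s_*$ has no strong solution on any time interval.
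\end{itemize}
\end{theorem}

Let $\mathcal B^s$ be the closure in $C^s$ of $\{f\in C_c^\infty(B_1):\|f\|_{C^s}<1\}$, where $B_1$ is the unit disc. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of this complete metric space.

\begin{theorem}[Non-existence]\label{T3}
Let $s\geq1+\gamma$. For generic $w_0\in\mathcal B^s$ the following holds.
\begin{itemize}
\item[(a)] There is no solution in $L^\infty(0,T;C^\sigma)$ for any $T>0$ and any $\sigma>s-\gamma$.
\item[(b)] Suppose that $s>1+2\gamma$ and $\gamma<\frac23$, and let $T$ be the common existence time given by Theorem \ref{T2} for $\mathcal B^s$. Then the strong solution satisfies $w(t)\in C_*^{s-\gamma}\setminus\bigcup_{\sigma>s-\gamma}C^\sigma$ for every $t\in(0,T]$.
\end{itemize}
\end{theorem}

Without compact support, the loss at every time occurs for all $\gamma$.

\begin{theorem}[Loss at every time]\label{T4}
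Let $s\geq1+\gamma$, $0<\gamma'\leq\gamma$ and $T,\epsilon>0$. There is $w_0$, vanishing at infinity and with $\|w_0\|_{C^s}\leq\epsilon$, such that every solution on $[0,T']$, $T'\leq T$, satisfies
$$w(t)\notin C^\sigma\qquad\text{for all }t\in(0,T']\text{ and all }\sigma>s-\gamma'.$$
If $s\geq1+\gamma+\gamma'/2$, there is exactly one solution on $[0,T]$, and it lies in $L^\infty(0,T;C_*^{s-\gamma})$. If $\gamma'\leq2\gamma/3$, then $w_0\in L^2$.
\end{theorem}

\begin{remark}
The case $s=1+\gamma$ of Theorems \ref{T1} and \ref{T3} gives strong ill-posedness and non-existence in every $C^{k,\beta}$ with $k\geq1$, $\beta\in(0,1]$ and $k+\beta\leq1+\gamma$. These spaces are not covered by \cite{CM2}. Also, for any $s>1+\gamma$ we may apply Theorem \ref{T4} with $\gamma'=2\gamma/3$ and exponent $\max(s,1+4\gamma/3)$. This gives data in $C^s\cap L^2$ whose unique solution has lost at least $\gamma/3$ derivatives at every $t\in(0,T]$.
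\end{remark}

\begin{remark}
Two questions are not settled here. For $1+\gamma<s\leq1+2\gamma$, we do not know whether every $C^s$ datum has a solution in $C_*^{s-\gamma}$ once non-Lipschitz velocities are allowed. We also do not claim that the restrictions $\gamma<\frac23$, $s\geq1+\gamma+\gamma'/2$ and $\gamma'\leq2\gamma/3$ in the statements about every time are optimal.
\end{remark}

\subsection{Strategy of the proof}

As observed in \cite{CM2}, the term $v(\phi)\cdot\nabla\bar w$ in the linearization around $\bar w$ is dispersive of order $\gamma$. A wave of frequency $N$ travels a distance of order $N^{\gamma-1}$ relative to the fluid. Focusing a disc of this radius into a disc of radius $N^{-1}$ multiplies the amplitude by $N^\gamma$. This matches the classical loss for the multiplier $e^{i|\xi|^\gamma}$ in the plane \cite{Mi}, and it is the mechanism of dispersive blow-up \cite{BS}.

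For the upper bound we measure frequency $N$ by $L^2$ averages over discs of radius $N^{\gamma-1}$, and show that the nonlinear equation propagates the resulting norm. Uniformly local norms with a fixed radius were used in \cite{ABZ} to solve the water wave equations in H\"older spaces with a loss. The frequency-dependent radius, familiar for oscillating multipliers (see \cite{Be}), is what gives the optimal exponent.

For the lower bound we follow the pseudo-solution method of \cite{CM1,CM2}, including the idea of placing many solutions far apart. The perturbations in \cite{CM2} disperse in the angular variable. Ours focus in both variables, and are built by geometric optics as in \cite{Lax}. To reach $s=1+\gamma$ we use that, away from the focus, the perturbation is locally a plane wave, on which the nonlinearity vanishes. A null structure of this kind is used for the $\beta$-plane equation in \cite{PW}.

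\subsection{Outline of the paper}

Section 2 collects notation and basic facts. Section 3 proves Theorem \ref{T2}(a),(b) and a stability lemma. The focusing solutions are built in Section 4. Section 5 proves the remaining statements.

\section{Preliminaries and notation}

\subsection{Function spaces}

Constants may always depend on $\gamma$ and on the exponents of the norms involved. We write $\|\cdot\|_p$ for the $L^p$ norm and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $f=\sum_{j\geq0}f_j$, $f_j=\Delta_jf$, be a radial Littlewood--Paley decomposition, with $\Delta_0$ supported in $|\xi|\leq2$ and $\Delta_j$ in $2^{j-1}\leq|\xi|\leq2^{j+1}$. The symbol $w_0$ on its own always denotes the initial datum. We set
$$\|f\|_{C^r_*}=\sup_j2^{jr}\|f_j\|_\infty,\qquad |f|_r=\sum_j2^{jr}\|f_j\|_\infty .$$
For $r,\kappa>0$ we have $\|f\|_{C^r}\leq C|f|_r\leq C\|f\|_{C_*^{r+\kappa}}$. Moreover $\|f\|_\infty+\|\nabla v(f)\|_\infty\leq C|f|_{1+\gamma}$.

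\subsection{The velocity}

The symbol of $v$ is $iq(\xi)$, where $q(\xi)=\xi^\perp|\xi|^{\gamma-1}$, and
\begin{equation}\label{kernel}
v(f)(x)=\int K(x-y)(f(y)-f(x))\,dy,\qquad K(x)=c_\gamma\frac{x^\perp}{|x|^{3+\gamma}}.
\end{equation}
The integral converges absolutely for bounded Lipschitz $f$, and $\|v(f)\|_\infty\leq C\|f\|_{W^{1,\infty}}$. We will use two consequences.

First, a solution has a bounded continuous velocity, and mollification shows that it is constant along every trajectory. So $\|w(t)\|_\infty$ is conserved, and the support moves with speed at most $\|v(w)\|_\infty$. Second, a sequence of solutions that is bounded in $L^\infty(0,T;W^{1,\infty})$ has a subsequence converging locally uniformly to a solution. This follows from Arzel\`a--Ascoli, dominated convergence in (\ref{kernel}), and the divergence form of the equation.

From \cite{CCCGW} we use that data in $H^4$ have a unique solution in $C([0,T];H^4)$, with $T$ depending only on the $H^4$ norm. The cancellation in the next lemma also comes from that paper.

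\begin{lemma}\label{L2}
Let $0<\kappa\leq1-\gamma$. Let $u$ be bounded and divergence free, and let $W$ be Lipschitz and compactly supported, with $W(0)=0$ and $\partial_tW+u\cdot\nabla W+v(W)\cdot\nabla U=F$. Then
$$\|W(t)\|_2\leq\exp\Big(C_\kappa\int_0^t\|U\|_{C^{1+\gamma+\kappa}}dt'\Big)\int_0^t\|F\|_2\,dt'.$$
\end{lemma}

\begin{proof}
Since $K$ is odd,
$$2\int Wv(W)\cdot\nabla U=\iint K(x-y)\cdot(\nabla U(x)-\nabla U(y))W(x)W(y)\,dx\,dy.$$
The kernel is bounded by $C\|U\|_{C^{1+\gamma+\kappa}}\min(|x-y|^{-2+\kappa},|x-y|^{-2-\gamma})$, which is integrable in $x-y$. Young's and Gronwall's inequalities finish the proof.
\end{proof}

In particular, any solution with the same data as a smooth solution coincides with it.

\section{Bounds for the solution}

Define
$$\|f\|_{(\ell)}=\sup_{z\in\R^2}\ell^{-1}\|f\|_{L^2(B(z,\ell))}.$$
This norm is translation invariant, so $\|g*f\|_{(\ell)}\leq\|g\|_1\|f\|_{(\ell)}$. For $\ell\leq\ell'$, covering and inclusion of discs give
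\begin{equation}\label{radii}
\|f\|_{(\ell')}\leq C\|f\|_{(\ell)},\qquad\|f\|_{(\ell)}\leq(\ell'/\ell)\|f\|_{(\ell')}.
\end{equation}
The convolution of $f$ with an $L^1$-normalized Schwartz function at scale $\ell$ is bounded by $C\|f\|_{(\ell)}$. Hence, for $\sigma>0$ and $\ell\leq1$,
\begin{equation}\label{bern}
\|f_j\|_\infty\leq C\|f_j\|_{(2^{-j})},\qquad \|f\|_\infty\leq C\|f\|_{(\ell)}+C\ell^\sigma\|f\|_{C^\sigma}.
\end{equation}
The norm that we propagate is
$$\|f\|_{X^s}=\sup_j2^{js}[f]_j,\qquad [f]_j=\|f_j\|_{(\ell_j)},\qquad\ell_j=2^{(\gamma-1)j}.$$
Since $2^j\ell_j=2^{\gamma j}$, (\ref{radii}) and (\ref{bern}) imply
\begin{equation}\label{embed}
C^{-1}\|f\|_{C_*^{s-\gamma}}\leq\|f\|_{X^s}\leq C\|f\|_{C^s_*}.
\end{equation}

Put $Q(f,g)=v(f)\cdot\nabla g+v(g)\cdot\nabla f$. For fixed $j$, write $f_<=\sum_{k\leq j-5}f_k$ and $f_>=f-f_<$. In the next two lemmas $w$ and $f$ are bounded Lipschitz functions of $(x,t)$, and $V(t)=\|w\|_\infty+\|\nabla v(w)\|_\infty$ is integrable. Since $\nabla^\perp\cdot v(w)=-\Lambda^{1+\gamma}w$ and $0<\gamma<1$,
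\begin{equation}\label{coef}
\|\Delta_lw\|_\infty\leq C2^{-(1+\gamma)l}V,\qquad
\|\nabla v(w_<)\|_\infty+\|\nabla w_<\|_\infty+\ell_j\|\nabla^2w_<\|_\infty\leq CV.
\end{equation}

\begin{lemma}\label{energy}
If $\partial_tf_j+Q(w_<,f_j)=R_j$, then
$$[f(t)]_j^2\leq C[f(0)]_j^2+C\int_0^t\big(V[f]_j+\|R_j\|_{(\ell_j)}\big)[f]_j\,dt'.$$
\end{lemma}

\begin{proof}
Let $\ell=\ell_j$ and $u=v(w_<)$, let $z(t)$ be a trajectory of $u$, and put $\rho=\langle(x-z(t))/\ell\rangle^{-3}$. For every $g$,
$$c\|g\|^2_{L^2(B(z,\ell))}\leq\int\rho g^2\leq C\ell^2\|g\|_{(\ell)}^2 .$$
We have
$$\frac d{dt}\int\rho f_j^2=\int f_j^2\,(u(x)-u(z))\cdot\nabla\rho-2\int\rho f_j\,v(f_j)\cdot\nabla w_<+2\int\rho f_jR_j.$$
Since $|x-z||\nabla\rho|\leq3\rho$, the first term is at most $CV\ell^2[f]_j^2$. The third is at most $C\ell^2[f]_j\|R_j\|_{(\ell)}$.

The second term vanishes for $j\leq4$. Otherwise $v(f_j)=K_j*f_j$, where $K_j(y)=2^{(2+\gamma)j}K_*(2^jy)$ and $K_*$ is a fixed real, odd Schwartz function. With $P=\rho\nabla w_<$, this term equals
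$$-\iint K_j(y)\cdot\big(P(x)-P(x-y)\big)f_j(x)f_j(x-y)\,dx\,dy.$$
By (\ref{coef}) we have $|\nabla P|\leq CV\rho/\ell$, so $|P(x)-P(x-y)|\leq CV\ell^{-1}|y|\langle y/\ell\rangle^3\rho(x)$. Because $\ell\geq2^{-j}$,
$$\int|K_j(y)||y|\langle y/\ell\rangle^3dy\leq C2^{(\gamma-1)j}=C\ell.$$
By Cauchy--Schwarz in $x$, the second term is therefore also at most $CV\ell^2[f]_j^2$. Integrate in time and take the supremum over the final point $z(t)$.
\end{proof}

\begin{lemma}\label{para}
We have $\Delta_jQ(w_<,f_<)=0$ and
\begin{align}
\|\Delta_jQ(w_<,f)-Q(w_<,f_j)\|_{(\ell_j)}+\|\Delta_jQ(w_>,f_>)\|_{(\ell_j)}&\leq CV\sum_{k\geq j-4}2^{j-k}[f]_k,\label{R1}\\
\|\Delta_jQ(w_>,f_<)\|_{(\ell_j)}&\leq CV\sum_{k<j}2^{(1-2\gamma)(j-k)}[f]_k.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
The identity follows from the Fourier supports. On $f_k$, the operators $\nabla$ and $v$ act by convolution with kernels of $L^1$ norm at most $C2^k$ and $C2^{\gamma k}$. The first expression in (\ref{R1}) is
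$$\sum_{|k-j|\leq2}\Big([\Delta_j,v(w_<)]\cdot\nabla f_k+[\Delta_j,\nabla w_<]\cdot v(f_k)\Big).$$
Writing the commutator as an integral gives $\|[\Delta_j,g]\tilde g\|_{(\ell)}\leq C2^{-j}\|\nabla g\|_\infty\|\tilde g\|_{(\ell)}$. By (\ref{coef}), each summand is bounded by $CV[f]_k$.

The second expression is $\Delta_j\nabla\cdot\sum(v(\Delta_lw)f_k+v(f_k)\Delta_lw)$, where only $k,l\geq j-4$ with $|k-l|\leq10$ contribute. For these, $\|f_k\|_{(\ell_j)}\leq C[f]_k$ by (\ref{radii}), so each term is bounded by $CV2^{j-k}[f]_k$.

In (\ref{R2}) only the terms $Q(\Delta_lw,f_k)$ with $|l-j|\leq2$ and $k\leq j-5$ contribute. Each is bounded by $CV2^{-\gamma(j-k)}\|f_k\|_{(\ell_j)}$, and $\|f_k\|_{(\ell_j)}\leq2^{(1-\gamma)(j-k)}[f]_k$ by (\ref{radii}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a),(b)]
The equation reads $\partial_tw+\frac12Q(w,w)=0$, and
$$\tfrac12\Delta_jQ(w,w)=\Delta_jQ(w_<,w)+\tfrac12\Delta_jQ(w_>,w_>).$$
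So Lemma \ref{energy} applies with $f=w$, and $R_j$ is bounded by (\ref{R1}). For $M\geq1$ let $\omega_j=\min(2^{js},M)$ and $Z=\sup_j\omega_j[w]_j$. Then $Z$ is bounded, because $w$ is. Since $\omega_j\leq2^{4s}\omega_k$ for $k\geq j-4$, we get $Z(t)^2\leq CZ(0)^2+C\int_0^tVZ^2$, with $C$ independent of $M$. Applying Gronwall's inequality and letting $M\to\infty$,
$$\|w(t)\|_{X^s}\leq C\|w(0)\|_{X^s}e^{C\int_0^tV}.$$
Together with (\ref{embed}), this is the estimate in (a).

The difference $f$ of two strong solutions satisfies $\partial_tf+Q(w,f)=0$, where $w$ is their average. Lemma \ref{para} gives
$$2^{(\gamma-1)j}\|R_j\|_{(\ell_j)}\leq CV\sum_k2^{-\gamma|j-k|}\|f\|_{X^{\gamma-1}}\leq CV\|f\|_{X^{\gamma-1}}.$$
By Lemma \ref{energy} and Gronwall's inequality, $f=0$ if $f(0)=0$. This proves (a).

For compactly supported solutions, the proofs of Lemma \ref{energy} and (\ref{R1}) also work with $\rho=1$ and with the $L^2$ norm in place of each $\|\cdot\|_{(\ell)}$. Thus, for every $m>0$,
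\begin{equation}\label{high}
\sup_j2^{jm}\|\Delta_jw(t)\|_2\leq C_m\|w(0)\|_{H^m}e^{C_m\int_0^tV}.
\end{equation}
So the local $H^4$ solution with data in $C_c^\infty$ is smooth, and it can be continued as long as $\int V$ is finite.

Let $s>1+2\gamma$. Then $V\leq C\|w\|_{C_*^{s-\gamma}}$, and (a) gives $V\leq C\|w(0)\|_{C^s_*}$ as long as $\int_0^tV\leq1$. Hence smooth solutions exist, and obey a uniform bound in $C_*^{s-\gamma}$, up to time $c/\|w(0)\|_{C^s_*}$. For general $w_0\in C^s_*$, use the data $\chi(x/n)\sum_{j\leq n}\Delta_jw_0$, with $\chi\in C_c^\infty$ equal to $1$ near $0$. Their norms are at most $C\|w_0\|_{C^s_*}$. A subsequence of their solutions converges to a solution in $L^\infty_tC_*^{s-\gamma}$, which is strong.
\end{proof}

We end this section with the lemma that turns pseudo-solutions into solutions.

\begin{lemma}\label{stab}
Let $0<\kappa\leq1-\gamma$, $m\geq4$ and $R\geq1$. Let $U\in C_c^\infty(\R^2\times[0,T])$ satisfy $\int_0^T\|U\|_{C^{1+\gamma+\kappa}}dt\leq M$, and set
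$$F=\partial_tU+v(U)\cdot\nabla U,\qquad e(t)=\int_0^t\|F\|_2\,dt'+R^{-m}\sup_{[0,T]}\|U\|_{H^m}.$$
There is $C=C(M,m,\kappa)$ such that, if $CR^{2+\gamma}\int_0^Te\,dt<1$, then there is a smooth solution $w$ on $[0,T]$ with $w(0)=U(0)$, and
$$|w(t)-U(t)|_r\leq CR^{1+r}e(t)\qquad\text{for }0\leq r\leq m-2.$$
\end{lemma}

\begin{proof}
Let $W=w-U$, and consider times at which $w$ exists and $\int_0^t|W|_{1+\gamma}\leq1$. For these, $\int_0^tV\leq C$. Lemma \ref{L2} and (\ref{high}) give
$$\|W_j\|_\infty\leq C2^j\|W_j\|_2\leq C2^j\min\big(1,(R2^{-j})^m\big)e(t).$$
Summing in $j$ gives the stated bound. For $r=1+\gamma$ it yields $\int_0^t|W|_{1+\gamma}<1$, so by continuity and the continuation criterion we reach $t=T$.
\end{proof}

\section{The focusing pseudo-solutions and their properties}

Fix a smooth solution $\bar w$ on $[0,T]$, and let $\bar v=v(\bar w)$ and
$$\mathcal Lf=\partial_tf+\bar v\cdot\nabla f+v(f)\cdot\nabla\bar w.$$
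Let $(x_0,t_0)\in\R^2\times[0,T]$ be a point where $p=\nabla\bar w(x_0,t_0)\neq0$. Let $N$ be large and $h=N^{\gamma-1}$.

In this section, constants and the required size of $N$ may depend on $\bar w$, $T$ and a lower bound for $|p|$. They are otherwise uniform in $(x_0,t_0)$. We call a constant \emph{tame} if it depends only on upper bounds for $|p|$, $1/|p|$ and $\int_0^T\|\nabla\bar v\|_\infty dt$. This notion is needed only for Theorem \ref{T2}(c).

\begin{lemma}\label{wkb}
Let $S$ and $b$ be real and range over bounded subsets of $C^\infty(\R^2)$, with $b$ supported in a fixed disc and $|\nabla S|\geq c>0$. Then
$$v(be^{iNS})=N^\gamma e^{iNS}\big(iq(\nabla S)b+N^{-1}L_1b+N^{-2}L_2b\big)+E,\qquad\|E\|_2\leq CN^{\gamma-3}.$$
Here $L_1,L_2$ are differential operators whose coefficients are smooth functions of the derivatives of $S$, and
$$L_1b=\sum_k(\partial_kq)(\nabla S)\,\partial_kb+\frac12\sum_{k,l}(\partial_k\partial_lq)(\nabla S)\,(\partial_k\partial_lS)\,b.$$
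\end{lemma}

\begin{proof}
Split $K$ with a radial cutoff equal to $1$ near the origin. The outer part has all its derivatives in $L^2$, so integration by parts shows that it contributes $O(N^{-n})$ in $L^2$ for every $n$. The inner part is a properly supported classical pseudodifferential operator, with symbol $iq(\xi)$ up to a rapidly decreasing term. For it the formula is the standard asymptotic expansion on oscillatory functions \cite[Chapter VIII, \S7]{Ta}. The remainder is uniformly $O(N^{\gamma-3})$ and is supported in a fixed disc.
\end{proof}

\subsection{The phase and the amplitude}

For $\frac12\leq|\eta|\leq2$, let $S(x,t,\eta;h)$ solve
\begin{equation}\label{eik}
\partial_tS+\bar v\cdot\nabla S+h\,\nabla\bar w\cdot q(\nabla S)=0,\qquad S|_{t=t_0}=(x-x_0)\cdot\eta.
\end{equation}
Let $Y(x,t)$ be the position at time $t_0$ of the trajectory of $\bar v$ through $(x,t)$, and let $A=(D_xY)^{T}$. For $h=0$ the solution is $(Y-x_0)\cdot\eta$, with gradient $A\eta$.

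For small $h$, the characteristics of (\ref{eik}) define maps that are uniformly $C^1$-close to the flow of $\bar v$, and so are diffeomorphisms. Therefore $S$ exists on $[0,T]$, it is smooth in all variables including $h$, and $\nabla S=A\eta+O(h)$. Since $S-(Y-x_0)\cdot\eta$ vanishes both for $h=0$ and for $t=t_0$, it equals $h(t_0-t)\Psi$ with $\Psi$ smooth. That is,
$$NS=z\cdot\eta+\tau\Psi(x,t,\eta;h),\qquad z=N(Y(x,t)-x_0),\qquad\tau=N^\gamma(t_0-t).$$
We put $\lambda=1+|\tau|$, so that $\lambda\leq CN^\gamma$.

Let $\Psi_0(t,\eta)$ be the value of $\Psi$ for $h=0$ on the trajectory $Y=x_0$. On this trajectory $\nabla\bar w=Ap$, and $Ap\cdot(A\eta)^\perp=p\cdot\eta^\perp$ because $\det A=1$. Differentiating (\ref{eik}) in $h$ and integrating along the trajectory gives
$$\Psi_0=(p\cdot\eta^\perp)\,G(t,\eta),\qquad G(t,\eta)=\frac1{t_0-t}\int_t^{t_0}|A(t')\eta|^{\gamma-1}dt',$$
with the limiting value at $t=t_0$. Let $H(t)$ be the Hessian of $\Psi_0$ in $\eta$ at $\eta_0=p/|p|$. In coordinates where $\eta_0=(0,1)$ we have $\Psi_0=|p|\eta_1G$. At $\eta_0$, then, $\partial_2^2\Psi_0=0$, and $\partial_1\partial_2\Psi_0=(\gamma-1)|p|G$ by homogeneity. Thus
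$$\det H(t)=-(1-\gamma)^2|p|^2G(t,\eta_0)^2,$$
and $H^{-1}$ has a tame bound. No smallness of $\bar w$ or $T$ is needed.

Choose a tame $d_1\in(0,\frac14)$ such that $|\Psi_0|\leq\frac12$ and $\|H^{-1}\nabla_\eta^2\Psi_0-\mathrm{Id}\|\leq\frac14$ for $|\eta-\eta_0|\leq2d_1$. Then choose $d_2>0$ such that, for these $\eta$, for $|Y-x_0|\leq2d_2$ and for large $N$,
\begin{equation}\label{nondeg}
\nabla\bar w\neq0,\qquad|\Psi|\leq1,\qquad\|H^{-1}\nabla^2_\eta\Psi-\mathrm{Id}\|\leq\tfrac12 .
\end{equation}
Fix $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Let $b$ solve the real transport equation
\begin{equation}\label{transp}
\partial_tb+\bar v\cdot\nabla b+h\nabla\bar w\cdot L_1b=0,\qquad b|_{t=t_0}=\chi\Big(\frac{x-x_0}{d_2}\Big)\chi\Big(\frac{\eta-\eta_0}{d_1}\Big).
\end{equation}
All derivatives of $b$ are bounded uniformly in $N$, and $b(x,t,\eta)=b(Y,t_0,\eta)+O(h)$. For large $N$, the support of $b$ lies in $\{|Y-x_0|\leq2d_2,\ |\eta-\eta_0|\leq d_1\}$.

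We call $\tilde b(x,t,\eta)$ an \emph{amplitude} if it is supported in this set and its $\eta$-derivatives of every order are bounded uniformly in $x,t,N$. Our perturbation is
$$\phi=\operatorname{Re}I[b],\qquad\text{where}\quad I[\tilde b](x,t)=\int e^{iNS}\,\tilde b\,d\eta.$$
It is smooth, and $\supp\phi(t)\subset\supp\bar w(t)$ by (\ref{nondeg}).

\subsection{Bounds for the perturbation}

\begin{lemma}\label{osc}
Let $\Theta=\langle z/\lambda\rangle^{-2}$. There are a constant $C_0$ and points $\eta_*(x,t)$ with $|\eta_*-\eta_0|\leq2d_1$ such that, for every amplitude $\tilde b$,
\begin{itemize}
\item $|I[\tilde b]|\leq C_n|z|^{-n}$ for every $n$, if $|z|\geq C_0\lambda$;
\item $|I[\tilde b]|\leq C\lambda^{-1}\Theta$, and so $\|I[\tilde b]\|_2\leq C/N$;
\item $|I[\tilde b]|\leq C\lambda^{-2}\Theta$, if $\tilde b(x,t,\eta_*)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Y$ preserves area, $\|\Theta\|_2=C\lambda/N$. So only the pointwise bounds need proof. We take $\eta_*=\eta_0$ unless stated otherwise.

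If $|z|\geq C_0\lambda$ with $C_0$ large, the phase has $\eta$-gradient at least $|z|/2$. Integration by parts gives the first bound, which implies the other two. If $|z|\leq C_0\lambda$ and $|\tau|\leq1$, the bounds are trivial.

In the remaining case $\Phi=z\cdot\eta/\tau+\Psi$ has bounded derivatives in $\eta$. If $|H^{-1}\nabla\Phi|\geq d_1/4$ throughout $|\eta-\eta_0|\leq d_1$, integration by parts gives $|I[\tilde b]|\leq C\tau^{-2}$. Suppose that this inequality for $\nabla\Phi$ fails at some $\eta'$. By (\ref{nondeg}), the map $\eta\mapsto\eta-H^{-1}\nabla\Phi$ is then a contraction of the closed disc with centre $\eta'$ and radius $d_1/2$. Its fixed point $\eta_*$ is a critical point of $\Phi$, and $|\nabla\Phi(\eta)|\geq c|\eta-\eta_*|$ for $|\eta-\eta_0|\leq2d_1$. The stationary phase theorem \cite[Theorem 7.7.5]{Ho} therefore applies with uniform constants, and gives
\begin{equation}\label{sp}
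|I[\tilde b]|\leq\frac{2\pi\,|\tilde b(x,t,\eta_*)|}{|\tau|\,|\det\nabla_\eta^2\Psi(\eta_*)|^{1/2}}+\frac C{\tau^2}.
\end{equation}
Both remaining bounds follow.
\end{proof}

\begin{lemma}\label{packet}
For large $N$ and $t\in[0,T]$:
\begin{itemize}
\item[(i)] $\|\phi(t)\|_\infty\leq C/\lambda$, and $\|\phi(t)\|_{C^r}\leq CN^r/\lambda$ for $r>0$;
\item[(ii)] $\|\phi(t)\|_{C^\sigma}\geq cN^\sigma$ for $\sigma>0$, if $|t-t_0|\leq N^{-\gamma}$;
\item[(iii)] $\|\mathcal L\phi\|_2\leq CN^{\gamma-3}$;
\item[(iv)] $\|v(\phi)\cdot\nabla\phi\|_2\leq CN^\gamma\lambda^{-2}$.
\end{itemize}
Moreover, for fixed $t_0>0$ and $0<s<3$ there are tame constants $C_*,c_*>0$ with
\begin{equation}\label{tame}
\limsup_{N\to\infty}N^{\gamma-s}\|\phi(0)\|_{C^s_*}\leq\frac{C_*}{t_0},\qquad
\lim_{N\to\infty}N^{-1-\gamma}\Lambda^{1+\gamma}\phi(x_0,t_0)\geq c_*.
\end{equation}
\end{lemma}

\begin{proof}
For a multi-index $\mathbf k$ of length $k$, there is an amplitude $\tilde b$ with
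\begin{equation}\label{der}
\partial_x^{\mathbf k}I[b]=(iN)^kI[(\nabla S)^{\mathbf k}b]+N^{k-1}I[\tilde b].
\end{equation}
Lemma \ref{osc} and interpolation give (i).

If $|\tau|\leq1$, then at the point where $z=0$ we have $\phi=\int\cos(\tau\Psi)b\,d\eta\geq c$, by (\ref{nondeg}). Also $\|\phi\|_{(M/N)}\leq C/M$, because $\|\phi\|_2\leq C/N$. The second inequality in (\ref{bern}), with $\ell=M/N$ and $M$ a large constant, gives (ii).

By Lemma \ref{wkb}, (\ref{eik}) and (\ref{transp}),
$$\mathcal L(be^{iNS})=N^{\gamma-2}e^{iNS}\nabla\bar w\cdot L_2b+\nabla\bar w\cdot E.$$
Integrating in $\eta$ and using the $L^2$ bound of Lemma \ref{osc} gives (iii).

For (iv), let $\xi_*=\nabla S(x,t,\eta_*)$. The amplitudes $(\nabla S-\xi_*)b$ and $(q(\nabla S)-q(\xi_*))b$ vanish at $\eta_*$. Since $N^{-1}\leq C\lambda^{-1}$, Lemmas \ref{wkb} and \ref{osc} give
\begin{align*}
\nabla\phi&=-N\xi_*\operatorname{Im}I[b]+O(N\lambda^{-2}\Theta),\\
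v(\phi)&=-N^\gamma q(\xi_*)\operatorname{Im}I[b]+O(N^\gamma\lambda^{-2}\Theta)+\tilde E,
\end{align*}
where $\tilde E=\operatorname{Re}\int E\,d\eta$ satisfies $\|\tilde E\|_2\leq CN^{\gamma-3}$. The leading terms are orthogonal, because $q(\xi)\cdot\xi=0$. Hence
$$|v(\phi)\cdot\nabla\phi|\leq CN^{1+\gamma}\lambda^{-3}\Theta+CN|\tilde E|,$$
and (iv) follows.

Finally, apply the proof of Lemma \ref{osc} to (\ref{der}) at $t=0$, where $\tau=N^\gamma t_0$. Only the first term in (\ref{sp}) survives in the limit. We have $|b|\leq1+O(h)$, $\nabla S=A\eta+O(h)$ and $|\det\nabla^2_\eta\Psi|\geq\frac14|\det H|$. So $\limsup t_0N^{\gamma-k}\|\nabla^k\phi(0)\|_\infty$ has a tame bound for $k=0,3$, and interpolation gives the first part of (\ref{tame}). The function $y\mapsto\phi(x_0+y/N,t_0)$ converges in the Schwartz class to $\int\cos(y\cdot\eta)\chi(\frac{\eta-\eta_0}{d_1})d\eta$. So the second limit equals $\int|\eta|^{1+\gamma}\chi(\frac{\eta-\eta_0}{d_1})d\eta\geq cd_1^2$, where $c$ depends only on $\chi$.
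\end{proof}

\begin{theorem}\label{focus}
Fix $\alpha,\nu>0$ and $0\leq\delta<2\alpha$. Let $a=\nu N^{-1-\alpha}$ and $T_N=\min(T,t_0+N^{\delta-\gamma})$. For large $N$ there is a smooth solution $w$ on $[0,T_N]$ with data $\bar w(0)+a\phi(0)$. As $N\to\infty$, for every $r\geq0$,
$$\sup_{[0,T_N]}|w-\bar w-a\phi|_r=o(aN^r),\qquad\sup_{[0,T_N]}\|w-\bar w\|_{W^{1,\infty}}+\int_0^{T_N}|w-\bar w|_{1+\gamma}\,dt=o(1).$$
\end{theorem}

\begin{proof}
We apply Lemma \ref{stab} to $U=\bar w+a\phi$, with $\kappa$ small, $R=N^{1+\kappa}$ and $m\geq\max(r+2,(4+\alpha)/\kappa)$. By Lemma \ref{packet}(i),
\begin{equation}\label{L1}
\int_0^T\|a\phi\|_{C^{1+\gamma+\kappa}}dt\leq CN^{\kappa-\alpha}\log N=o(1),\qquad\|U\|_{H^m}\leq CN^m.
\end{equation}
The source term is $F=a\mathcal L\phi+a^2v(\phi)\cdot\nabla\phi$. Put $\theta(t)=1/\lambda(t)$ for $t\leq t_0$ and $\theta(t)=1$ for $t>t_0$. Then $\int_0^tN^\gamma\lambda^{-2}dt'\leq2\theta(t)$, so Lemma \ref{packet}(iii),(iv) give
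$$e(t)\leq CaN^{-1}\big(N^{-1}+N^{-\alpha}\theta(t)\big).$$
Since $\int_0^{T_N}\theta\,dt\leq CN^{\delta-\gamma}\log N$, for small $\kappa$ we obtain
\begin{equation}\label{small}
R^{2+\gamma}\int_0^{T_N}e\,dt\leq CN^{3\kappa}\big(N^{-\alpha}+N^{\delta-2\alpha}\log N\big)=o(1).
\end{equation}
Thus $w$ exists, and $|w-U|_r\leq CaN^rN^{\kappa(1+r)}(N^{-1}+N^{-\alpha})$. This is $o(aN^r)$ if $\kappa$ is small in terms of $r$ and $\alpha$. The bound in $W^{1,\infty}$ follows because $aN\to0$. The integral bound follows from (\ref{L1}) and (\ref{small}).
\end{proof}

\section{Strong ill-posedness and non-existence of solutions}

\subsection{Compactly supported data}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $t_0=T$, a point $x_0$ with $\nabla\bar w(x_0,T)\neq0$, and $s-1-\gamma<\alpha<\sigma-1$. Apply Theorem \ref{focus} with $\nu=1$ and $\delta=0$. By Lemma \ref{packet}(i),(ii),
$$\|w(0)-\bar w(0)\|_{C^s}\leq CN^{s-1-\gamma-\alpha}\to0,\qquad\|w(T)\|_{C^\sigma}\geq cN^{\sigma-1-\alpha}-C\to\infty.$$
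Also $\int_0^T\|\nabla v(w-\bar w)\|_\infty dt\to0$, and $\supp\phi(0)\subset\supp\bar w(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\sigma_n=s-\gamma+1/n$, so that $\sigma_n>1$.

(a) Let $\mathcal E_n\subset\mathcal B^s$ be the set of data that have a solution on $[0,1/n]$ with $\sup_t\|w(t)\|_{C^{\sigma_n}}\leq n$. It is closed, by the compactness noted in Section 2. Every nonempty open subset of $\mathcal B^s$ contains a nonzero element of $C_c^\infty(B_1)$ of norm less than $1$, which has a smooth solution on some $[0,T]$ with $T\leq1/n$. By Theorem \ref{T1}, the open set also contains the datum of a smooth solution with $\|w(T)\|_{C^{\sigma_n}}>n$. By Lemma \ref{L2}, this datum is not in $\mathcal E_n$. So each $\mathcal E_n$ is nowhere dense, and Baire's theorem gives (a).

(b) Let $\mathcal E_n'$ be the set of data whose strong solution has $\|w(t)\|_{C^{\sigma_n}}\leq n$ for some $t\in[T/n,T]$. It is closed, by compactness and Theorem \ref{T2}. As before, it suffices to approximate a nonzero datum in $C_c^\infty(B_1)$ of norm less than $1$ by data outside $\mathcal E_n'$. Its solution $\bar w$ is smooth on $[0,T]$.

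Choose $J\leq CN^\gamma$ times $t_k\in[T/n,T]$ whose $N^{-\gamma}$-neighbourhoods cover this interval. Fix a closed disc on which $\nabla\bar w(0)\neq0$. Choose $J$ trajectories of $\bar v$ that start in this disc and stay at mutual distances at least $4\ell$, where $\ell=cN^{-\gamma/2}$. Let $\phi_k$ be the perturbation that focuses on the $k$-th trajectory at time $t_k$, and let $\phi=\sum_k\phi_k$.

At distance more than $\ell$ from the $k$-th trajectory, the variable $z$ of $\phi_k$ satisfies $|z|\geq cN^{1-\gamma/2}$. This is much larger than $N^\gamma$, because $\gamma<\frac23$. By Lemma \ref{osc}, all the integrals $I[\tilde b]$ associated with $\phi_k$ are smaller than any power of $N^{-1}$ there. A disc of radius $M/N$ therefore sees at most one $\phi_k$, up to negligible errors. The proofs of Lemma \ref{packet}(i),(ii) then give
$$\|\phi(t)\|_{C^r}\leq CN^r,\qquad\|\phi(0)\|_{C^s}\leq CN^{s-\gamma},\qquad\inf_{[T/n,T]}\|\phi(t)\|_{C^{\sigma_n}}\geq cN^{\sigma_n}.$$
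In $\sum_{k\neq l}v(\phi_k)\cdot\nabla\phi_l$ everything is negligible except the remainders $\tilde E$ of the $v(\phi_k)$. These contribute at most $CJN^{\gamma-2}$ in $L^2$.

Take $s-1-\gamma<\alpha<\sigma_n-1$, so that $\alpha>\gamma$. Let $a=N^{-1-\alpha}$ and $U=\bar w+a\phi$. Then $U$ is bounded in $C^{1+\gamma+\kappa}$ for small $\kappa$, and
$$\int_0^T\|F\|_2\,dt\leq CJ(aN^{\gamma-3}+a^2)\leq CaN^{-1}\big(N^{2\gamma-2}+N^{\gamma-\alpha}\big).$$
Lemma \ref{stab} applies with $R=N^{1+\kappa}$, $\kappa$ small and $m$ large, and gives $|w-U|_{\sigma_n}=o(aN^{\sigma_n})$ on $[0,T]$. So $w(0)\to\bar w(0)$ in $C^s$, while $\inf_{[T/n,T]}\|w(t)\|_{C^{\sigma_n}}\to\infty$.
\end{proof}

\subsection{Loss at every time}

The next lemma adapts the gluing argument of \cite{CM2} to pieces that have no common Sobolev bound.

\begin{lemma}\label{glue}
Let $w^n$, $n\geq1$, be smooth solutions on $[0,T_n]$, $T_n\leq T$, with $\supp w^n(0)\subset B_1$ and $\sup_t\|w^n\|_{W^{1,\infty}}\leq1$. Let $\epsilon_n>0$ and $r\geq2$. There are radii $D_n\geq n+1$ and points $z_n$, with $|z_n-z_l|\geq3(D_n+D_l)$ for $n\neq l$, such that $w_0=\sum_nw^n(\cdot-z_n,0)$ has the following properties.
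\begin{itemize}
\item[(a)] Let $w$ be any solution on $[0,T']$, $T'\leq T$, with data $w_0$. For all large $n$, it vanishes where $D_n\leq|x-z_n|\leq2D_n$, and $\tilde w^n=1_{B(0,D_n)}\,w(\cdot+z_n)$ satisfies
$$\|\tilde w^n(t)-w^n(t)\|_2\leq\epsilon_n\qquad\text{for }t\leq\min(T',T_n).$$
\item[(b)] If $T_n=T$ for all $n$, there is exactly one solution on $[0,T]$. It satisfies $\|w-\sum_nw^n(\cdot-z_n)\|_{C^r}\leq1$, and the terms of this sum have supports at mutual distances at least $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The $w^n$ are supported in $B(0,R_0)$, where $R_0=1+CT$ and $C$ is a large constant. We take $D_n>R_0+1$. Below, $C_n$ denotes constants that depend only on $w^n$ and $T$.

(a) The support of $w$ stays within distance $1+T\|v(w)\|_\infty$ of the centres, which gives the vanishing for large $n$. Translate so that $z_n=0$. Since $\|w\|_\infty\leq1$, (\ref{kernel}) shows that $u=v(w-\tilde w^n)$ satisfies
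\begin{equation}\label{far}
|u|+|\nabla u|\leq CD_n^{-\gamma}\qquad\text{on }B(0,D_n).
\end{equation}
The difference $W=\tilde w^n-w^n$ solves
$$\partial_tW+v(w)\cdot\nabla W+v(W)\cdot\nabla w^n=-u\cdot\nabla w^n.$$
Lemma \ref{L2} gives $\|W\|_2\leq C_nD_n^{-\gamma}$, and we choose $D_n$ so that this is at most $\epsilon_n$.

(b) Given the radii, we choose the centres inductively, starting from $w^{(0)}=0$. Suppose that the first $n-1$ pieces of $w_0$ generate a smooth solution $w^{(n-1)}$ on $[0,T]$, and let $U=w^{(n-1)}+w^n(\cdot-z_n)$. The norms of $U$ are bounded independently of $z_n$, and its source term tends to $0$ in $L^1_tL^2$ as $|z_n|\to\infty$. Apply Lemma \ref{stab} with $m=r+2$, taking first $R$ and then $|z_n|$ large. This gives a smooth solution $w^{(n)}$ on $[0,T]$ with $\|w^{(n)}-U\|_{C^r}\leq2^{-n}$.

The limit $w$ is a solution and satisfies the stated bound. In particular $\|w\|_{W^{1,\infty}}\leq C$, independently of all choices. So $w$ is supported in $\bigcup_nB(z_n,R_0)$, and $\|\tilde w^n\|_{C^2}\leq C_n$.

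Suppose that another solution $w'$ agrees with $w$ up to time $t_1<T$. On some interval $[t_1,t_2]$ it is supported in $\bigcup_nB(z_n,R_0+1)$. Let $W^n$ be the part of $w'-w$ in the $n$-th disc, and let $Z=\sup_n\sup_{[t_1,t_2]}\|W^n\|_2$, which is finite. Translating so that $z_n=0$, we have
$$\partial_tW^n+v(w')\cdot\nabla W^n+v(W^n)\cdot\nabla\tilde w^n=-\sum_{l\neq n}v(W^l)\cdot\nabla\tilde w^n .$$
By Lemma \ref{L2},
$$\|W^n\|_2\leq C_nZ\sum_{l\neq n}|z_n-z_l|^{-2-\gamma}\leq C_nD_n^{-\gamma}Z.$$
Since $C_n$ does not depend on the radii or the centres, we may require from the start that $C_nD_n^{-\gamma}\leq\frac12$. Then $Z=0$, and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix a nonzero radial $\bar w\in C_c^\infty(B_1)$, which is a stationary solution, and a point $x_0$ with $\nabla\bar w(x_0)\neq0$. For an integer $i\geq1$ put
$$\sigma_i=s-\gamma'+\frac1i,\qquad\gamma_i=\gamma'\Big(1-\frac1{4i}\Big),\qquad\alpha=s-1-\gamma+\frac1{4i},\qquad\mu=N^{\gamma_i-\gamma}.$$
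Take $\delta=\gamma'$ if $s\geq1+\gamma+\gamma'/2$, and $\delta=0$ otherwise. In both cases $\delta<2\alpha$.

Given $t_*\in[T/i,T]$, let $w$ be the solution of Theorem \ref{focus} with $\nu=1$ and $t_0=\mu t_*$. Then $w^*(x,t)=\mu w(x,\mu t)$ is a smooth solution on $[0,t_*]$. If $\delta=\gamma'$, it is a smooth solution on $[0,T]$, because $\mu T\leq N^{\delta-\gamma}$ for large $N$. By Lemma \ref{packet} and Theorem \ref{focus}, uniformly in $t_*$,
\begin{gather*}
\sup_t\|w^*\|_{W^{1,\infty}}\leq C\mu,\qquad\|w^*(0)\|_{C^s}\leq C\mu+C_i\,\mu N^{s-1-\alpha-\gamma_i}=C\mu+C_iN^{-1/(4i)},\\
\|w^*(t)\|_{C^{\sigma_i}}\geq c_i\,\mu N^{\sigma_i-1-\alpha}-C_i\geq c_iN^{1/(2i)}-C_i\qquad\text{for }t\in[t_*-N^{-\gamma_i},t_*].
\end{gather*}
Cover $[T/i,T]$ by at most $CN^{\gamma_i}$ such intervals. The squares of the $L^2$ norms of the corresponding data add up to at most $CN^{\gamma_i}\mu^2=CN^{3\gamma_i-2\gamma}$. This tends to $0$ if $\gamma'\leq2\gamma/3$.

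Take $N=N_i$ large, and list the solutions obtained for $i=1,2,\dots$ as a sequence $w^n$. Denote by $i(n)$ the level of $w^n$ and by $I_n$ its closed time interval. We can arrange, with $c$ small, that
$$\sup_t\|w^n\|_{W^{1,\infty}}\leq1,\qquad\|w^n(0)\|_{C^s}\leq c\,\epsilon\,2^{-i(n)},\qquad\|w^n(t)\|_{C^{\sigma_{i(n)}}}>i(n)\ \text{ on }I_n.$$
If $\gamma'\leq2\gamma/3$, we also arrange that $\sum_n\|w^n(0)\|_2^2<\infty$.

The set $\{f\in L^2:\|f\|_{C^{\sigma_{i(n)}}}\leq i(n)\}$ is closed in $L^2$ and disjoint from the compact set $\{w^n(t):t\in I_n\}$. Let $\epsilon_n$ be half the distance between them, and apply Lemma \ref{glue} with $r=\max(2,s)$. The datum $w_0$ has the required size and decay.

Let $w$ be any solution, let $t\in(0,T']$ and let $\sigma>s-\gamma'$. For every large $i$ we have $\sigma_i<\sigma$, and $t\in I_n$ for some $n$ of level $i$. Since $\tilde w^n$ is a translate of $w$ multiplied by a smooth cutoff,
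$$i<\|\tilde w^n(t)\|_{C^{\sigma_i}}\leq C\|w(t)\|_{C^\sigma},$$
with $C$ independent of $i$. Hence $w(t)\notin C^\sigma$.

If $s\geq1+\gamma+\gamma'/2$, Lemma \ref{glue}(b) gives existence and uniqueness. By Theorem \ref{focus}, the integrals $\int_0^T|w^n|_{1+\gamma}dt$ are uniformly bounded when the $N_i$ are large. So the $w^n$ are uniformly bounded in $C_*^{s-\gamma}$, by Theorem \ref{T2}(a). Their translates have separated supports, so the description of $C_*^{s-\gamma}$ by finite differences shows that their sum is bounded in this space. The same then holds for $w$.
\end{proof}

\subsection{Non-existence of strong solutions}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
It suffices to treat $s=1+2\gamma$. At this exponent one perturbation changes $\nabla v$ only by a bounded amount, so we focus many of them at the same point.

Fix a small radial function in $C_c^\infty(B_1)$, and a point $x_0$ where its gradient has length $2c_0>0$. Given $t_0\in(0,1]$, let $\mathcal F$ be the family of smooth solutions on $[0,1]$ with $\supp w(0)\subset B_1$ and
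$$\|w(0)\|_{C^s_*}<1,\qquad\sup_t\|w\|_{W^{1,\infty}}<1,\qquad\int_0^1\|\nabla v(w)\|_\infty dt<1,\qquad|\nabla w(x_0,t_0)|>c_0.$$
It contains the radial function. The tame constants in (\ref{tame}) can be taken the same for all $\bar w\in\mathcal F$.

Given $\bar w\in\mathcal F$, apply Theorem \ref{focus} with $\alpha=\delta=\gamma$ and $\nu=t_0/(2C_*)$. Then $T_N=1$, and $\limsup\|a\phi(0)\|_{C^s_*}\leq\frac12$. We have $2^{js}\|\Delta_j\bar w(0)\|_\infty\to0$ as $j\to\infty$, and $\|a\phi(0)\|_\infty\to0$ as $N\to\infty$. Treating small and large $j$ separately, we get
$$\limsup_{N\to\infty}\|\bar w(0)+a\phi(0)\|_{C^s_*}\leq\max\big(\|\bar w(0)\|_{C^s_*},\tfrac12\big)<1.$$
The other conditions persist by Theorem \ref{focus}, so $w\in\mathcal F$ for large $N$. Since $|w-\bar w-a\phi|_{1+\gamma}=o(1)$, (\ref{tame}) also gives
$$\Lambda^{1+\gamma}w(x_0,t_0)\geq\Lambda^{1+\gamma}\bar w(x_0,t_0)+\nu c_*/2.$$
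The increment does not depend on $\bar w$. As $\Lambda^{1+\gamma}w=-\nabla^\perp\cdot v(w)$, it follows that $|\nabla v(w)(x_0,t_0)|$ is unbounded on $\mathcal F$.

By continuity in time and compactness, each interval $[1/i,1]$ is covered by finitely many closed intervals $I_n$, on each of which one such solution $w^n$ satisfies $\|\nabla v(w^n(t))\|_{L^\infty(B_1)}>i$. The set $\{f\in L^2:\|\nabla v(f)\|_{L^\infty(B_1)}\leq i\}$ is closed in $L^2$. Choose $\epsilon_n$ as in the previous proof and apply Lemma \ref{glue} with $T=1$.

The resulting datum lies in $C^s_*$. Let $w$ be any solution on $[0,T']$, $T'\leq1$, and let $t\in(0,T']$. By Lemma \ref{glue}(a) and (\ref{far}), $\|\nabla v(w(t))\|_\infty\geq i-C$ for all large $i$. So the velocity fails to be Lipschitz at every positive time, and $w$ is not strong.
\end{proof}

\end{document}
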